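\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Problem}{Problem}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title[Surfaces with $p_g=0$, $K^2=2$]{Surfaces with $p_g=0$, $K^2=2$ and bicanonical maps of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract} We prove that the bicanonical map of a numerical Campedelli surface has degree at least $4$, and that its degree is $6$ or $8$ if it is composed with an involution. In particular the bicanonical system has at most four isolated base points, and the bicanonical map is never a Galois cover of degree $4$.

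\section{Introduction}

For a minimal surface $S$ of general type with $p_g=0$ and $K_S^2\geq 2$, the bicanonical map $\phi$ is generically finite, by a theorem of Xiao \cite{X}. Its degree $d$ has been studied by Mendes Lopes and Pardini (see \cite{MP2}, \cite{MP3}). If $K_S^2\geq 5$, or if $K_S^2=3,4$ and $\phi$ is a morphism, then $d$ is $1$, $2$ or $4$. The value $4$ is attained by the Burniat surfaces, which are bidouble covers of their bicanonical images. It characterizes them when $K_S^2=6$ \cite{MP1}, and Zhang \cite{Z} proved that it does so when $K_S^2=5$ and the image is smooth.

These results leave out the numerical Campedelli surfaces, that is, the case $K_S^2=2$. Here $\phi$ maps onto $\PP^2$, and $d=8$ if $|2K_S|$ is free. However, base points do occur \cite{MP4}, and Reider's theorem, which needs $K_S^2\geq 5$, does not bound their number. The survey \cite{BCP} records that the examples known to its authors have $d=6$ or $8$. So one is led to ask:

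\begin{Problem}
How small can $d$ be when $p_g=0$ and $K_S^2=2$? Can $\phi$ be a bidouble cover, as it is for the Burniat surfaces with $3\leq K_S^2\leq 6$?
\end{Problem}

We prove a lower bound and answer the second question. No assumption is made on the torsion of $S$, on the base locus, or on the ampleness of $K_S$.

\begin{Theorem}\label{A}
The bicanonical map of a minimal surface of general type with $p_g=0$ and $K^2=2$ has degree at least $4$.
\end{Theorem}

\begin{Theorem}\label{B}
Let $S$ be such a surface. If its bicanonical map is composed with an involution, then it has degree $6$ or $8$. Hence a bicanonical map of degree $4$ would have monodromy group $A_4$ or $S_4$, and could not be Galois.
\end{Theorem}

\begin{Corollary}\label{C}
Let $Z$ be the fixed part of $|2K_S|$, and let $m_1,\dots,m_n$ be the multiplicities of the base points of the moving part, including the infinitely near ones. Then $K_SZ=0$ and $-Z^2+\sum m_j^2\leq 4$.
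\end{Corollary}

\begin{Remark}
The first question is not completely settled here. We have no example with $d=4$ or $5$, and we cannot exclude these two values.
\end{Remark}

The proof of Theorem \ref{B} starts from the study of involutions by Calabri, Mendes Lopes and Pardini \cite{CMP}. They showed that $|2K_S|$ is free when the quotient is birational to an Enriques surface; we treat the rational quotients. To exclude $d=3$ we use the invariants of triple covers \cite{Mi}, which Faenzi, Polizzi and Vall\`es \cite{FPV} applied to general triple planes with $p_g=q=0$. In both proofs the difficulty is that the map may contract curves to non-rational singularities. We control these by showing that the fixed part of a bicanonical pencil has canonical degree at most $1$ (Proposition \ref{pencil}).

Section \ref{prel} contains the tools, and Section \ref{ex} recalls some examples. Pencils and involutions are studied in Section \ref{inv}, where Theorem \ref{B} is proved. Theorem \ref{A} is proved in Section \ref{main}, except for one numerical case, which is excluded in Section \ref{last}.

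\textbf{Notations and conventions:} Surfaces are complex and projective. Throughout, $S$ is a numerical Campedelli surface, $K=K_S$, and $d$ is the degree of $\phi\colon S\dashrightarrow\PP^2$. Linear equivalence is written $\equiv$ and numerical equivalence $\sim$. A divisor and its pull-back under a birational morphism are denoted by the same letter. For a divisor $A$ on a smooth surface $T$ we put $\chi(A)=-\frac12A(A+K_T)$; this is $\chi(\OO_A)$ if $A$ is effective. If $p_g(T)=q(T)=0$ and $A$ is effective, then $h^1(\OO_A)=h^0(K_T+A)$.

\section{Preliminaries}\label{prel}

The algebraic fundamental group of $S$ is finite, by a theorem of Reid (see \cite{MP4}). So all \'etale covers of $S$ are regular, and Riemann--Roch gives
\begin{equation}\label{tors}
h^0(L)\leq 1\qquad\text{for every } L\sim K .
\end{equation}

\begin{Proposition}[\cite{CMP}, Sections 2 and 3]\label{cmp}
Suppose that $\phi$ is composed with an involution $\iota$. Then there is a smooth surface $W$ birational to $S/\iota$, with a nef divisor $D$, a reduced curve $B$ and disjoint $(-2)$-curves $N_1,\dots,N_6$, such that:
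\begin{enumerate}
\item[i)] $|2K|$ is the pull-back of $|D|$, and a moving curve $P$ on $W$ pulls back to a curve of canonical degree $DP$ on $S$;
\item[ii)] $D^2=4$, $K_WD=0$, $DN_i=0$, and $D+\sum N_i$ is divisible by $2$;
\item[iii)] $B\equiv D-2K_W$, and $B$ is disjoint from the $N_i$;
\item[iv)] either $W$ is an Enriques surface and $|2K|$ is free, or $W$ is rational and $|K_W+D|$ is a net without fixed part.
\end{enumerate}
\end{Proposition}

This surface is called $W'$ in \cite{CMP}. It is obtained from the minimal resolution of $S/\iota$ by contracting $(-1)$-curves orthogonal to $D$, and $B$ is the image of the divisorial fixed locus of $\iota$. By ii) and iii), \emph{$D$ has even degree on every component of $B$.}

Now let $f\colon T\to\PP^2$ be a generically finite morphism from a smooth surface, and let $p$ be the length of $R^1f_*\OO_T$. For $o\in\PP^2$, let $\Phi_o$ be the fixed part of the pull-back of the pencil of lines through $o$. The next lemma combines the cohomological cycle of \cite[Chapter 4]{R} with the decomposition into chain-connected curves of \cite{Ko}.

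\begin{Lemma}\label{cycle}
There is a divisor $\Delta=A_1+\dots+A_t$, with $t\geq0$ and all $A_i>0$ contracted by $f$, such that:
\begin{enumerate}
\item[i)] $h^1(\OO_\Delta)=p$, and $\omega_\Delta$ has a section which does not vanish identically on any component;
\item[ii)] for each $i$ there is a point $o$ with $A_i\leq\Phi_o$;
\item[iii)] a line bundle on $A_i$ of degree $0$ on every component has $h^0\leq1$;
\item[iv)] $A_i\Gamma\leq0$ whenever $\Gamma$ is a component of $A_j$ with $j>i$.
\end{enumerate}
Consequently
\begin{equation}\label{chi}
0\ \geq\ \chi(\Delta)=\sum_i\chi(A_i)-\sum_{i<j}A_iA_j\ \geq\ \sum_i\chi(A_i).
\end{equation}
\end{Lemma}

\begin{proof}
By the theorem on formal functions, some contracted divisor $\Delta\geq0$ has $h^1(\OO_\Delta)=p$. Take a minimal one. For each component $\Gamma$, duality shows that $H^0(\omega_{\Delta-\Gamma})$ is a proper subspace of $H^0(\omega_\Delta)$. It is the space of sections vanishing on $\Gamma$, so i) holds. In particular $(K_T+\Delta)\Gamma\geq0$ for all components $\Gamma$, and $\chi(\Delta)\leq0$.

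Start with a component $A$ of $\Delta$. As long as $\Delta-A$ has a component $\Gamma$ with $A\Gamma>0$, replace $A$ by $A+\Gamma$. Call the result $A_1$, and repeat with $\Delta-A_1$. This gives iv). At each step the kernel $\OO_\Gamma(-A)$ of $\OO_{A+\Gamma}\to\OO_A$ has negative degree, which gives iii).

The curve $A_i$ is connected, so it lies over one point $o$. Every irreducible curve $\Gamma$ over $o$ satisfies $\Gamma\leq\Phi_o$ and $\Phi_o\Gamma\leq0$. If $A\leq\Phi_o$ and $A\Gamma>0$, then $(\Phi_o-A)\Gamma<0$, so $A+\Gamma\leq\Phi_o$. This proves ii) by induction.
\end{proof}

\begin{Lemma}\label{triple}
Suppose that $\deg f=3$ and $\chi(\OO_T)=1$. Let $g$ be the genus of the inverse image of a general line, and let $T\xrightarrow{\rho}Y\xrightarrow{\psi}\PP^2$ be the Stein factorization. Write $\psi_*\omega_Y=\OO(-3)\oplus V$, where $V$ is the kernel of the trace. Then:
\begin{enumerate}
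\item[i)] $V$ is a bundle of rank $2$ with $c_1(V)=g-4$ and $\chi(V)=p$;
\item[ii)] over the complement $U$ of a finite subset of $\PP^2$, the surface $T$ is embedded in $\PP(V)$, and $\OO_{\PP(V)}(1)$ restricts to $\omega_T$;
\item[iii)] $\psi_*\OO_Y(2K_Y)\cong S^2V$, and
\[
\chi(\OO_Y(2K_Y))=4p-5+\tfrac12(g-4)(g-7).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $Y$ is normal, $\psi$ is flat. The value of $c_1(V)$ follows by restricting to a general line, and $\chi(\omega_Y)=\chi(\OO_Y)=1+p$. This proves i).

Let $U$ be the open set over which $f$ is finite. The structure theorem for Gorenstein triple covers (\cite{Mi}, \cite{CE}) embeds $f^{-1}(U)$ in $\PP(V)$ as a divisor of relative degree $3$, as stated in ii). Hence the multiplication map $S^2V\to\psi_*\OO_Y(2K_Y)$ is an isomorphism on $U$. Both sheaves are reflexive, so it is an isomorphism everywhere. Finally, with $c=c_1(V)$,
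\[
\chi(V)=2+\tfrac12c(c+3)-c_2(V),\qquad \chi(S^2V)=3+\tfrac12(5c^2+9c)-4c_2(V).
\]
Eliminating $c_2(V)$ gives iii).
\end{proof}

\section{Examples}\label{ex}

\begin{Example}
The classical Campedelli surfaces are $\mathbb{Z}_2^3$-covers of the plane branched on seven lines. The covering map is the bicanonical map, so $d=8$ and $\phi$ is composed with seven involutions (see \cite[Section 5]{CMP}).
\end{Example}

\begin{Example}
Mendes Lopes and Pardini \cite{MP4} classified the numerical Campedelli surfaces whose algebraic fundamental group has order $9$. In two of their families $|2K|$ has two base points and $d=6$.
\end{Example}

\begin{Remark}
The simplest way to obtain $d=3$ would be five simple base points. Blowing them up would give a triple plane $T$ with $g=7$ and $K_T^2=-3$. If $f$ were finite, Lemma \ref{triple} would give $K_T^2=-6$ instead. Non-rational singularities of $Y$ could make up the difference, and Sections \ref{main} and \ref{last} show that they never do.
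\end{Remark}

\section{Pencils and involutions of $S$}\label{inv}

\begin{Lemma}\label{g2}
If $|F|$ is a base point free pencil of curves of genus $2$ on $S$, then $2K-F$ is not effective.
\end{Lemma}

\begin{proof}
The map $\phi$ is composed with the hyperelliptic involution of the fibres. Apply Proposition \ref{cmp} to it. Then $W$ is rational, and the image $C$ of a general fibre has $DC=2$ and $K_WC\leq-2$. Since $|K_W+D|$ is a net without fixed part, it follows that $(K_W+D)C=0$, $K_W+D\equiv2C$ and $C^2=0$. Thus
\[
K_W\equiv2C-D,\qquad B\equiv3D-4C .
\]
Suppose that $2K-F$ is effective. Then there is $Q\in|D-C|$. Let $G$ be the sum of the components of $B$ contained in $Q$. As $B$ is reduced, $B-G$ has no component in common with $Q$, so
\[
0\leq(B-G)Q=-2-DG+CG .
\]
But $CG\leq CQ=2$. Hence $DG=0$, $CG=2$, and $B-G$ is disjoint from $Q$.

For a component $\theta$ of $G$ with $C\theta>0$, adjunction gives
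\[
\theta(G-\theta)=\theta B-\theta^2=2-2C\theta-2p_a(\theta)\leq0 .
\]
So $\theta$ meets no other component of $G$. The part $G_0$ of $G$ contained in fibres of $|C|$ therefore satisfies $G_0^2=BG_0=0$. Since $DG_0=0$, the index theorem gives $G_0=0$.

Now $C(Q-G)=0$ and $D(Q-G)=2$. So $Q-G$ has a component $E$ which lies in a fibre and has $DE\geq1$. Then $3\leq BE=GE\leq GC=2$, a contradiction.
\end{proof}

\begin{Proposition}\label{pencil}
Let $P$ be a member of a pencil without fixed components on $S$. If $2K-P$ is effective, then $KP\geq3$.
\end{Proposition}

\begin{proof}
We have $KP>0$ and $0\leq 2P^2\leq(KP)^2$, and $P^2+KP$ is even. So if $KP\leq2$, then $KP=2$ and $P^2$ is $0$ or $2$. If $P^2=2$, then $P\sim K$, contrary to \eqref{tors}. If $P^2=0$, then $|P|$ is a base point free pencil of genus $2$, contrary to Lemma \ref{g2}.
\end{proof}

\begin{Lemma}\label{rat}
In the situation of Proposition \ref{cmp}, every effective divisor $Q$ on $W$ with $DQ\leq1$ has $h^1(\OO_Q)=0$.
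\end{Lemma}

\begin{proof}
Let $Q$ be a minimal counterexample. As in the proof of Lemma \ref{cycle}, $K_W+Q$ has non-negative degree on every component of $Q$. Let $G$ be the sum of the components of $B$ contained in $Q$ (possibly $G=0$), and put $Q'=Q-G$. The number $DG$ is even and at most $1$, so $DG=0$.

From $(B-G)G\geq0$ we get $2K_WG\leq-G^2$, and hence $\chi(G)\geq-G^2/4$. From $(B-G)Q'\geq0$ we get
\[
1-2K_WQ'\ \geq\ GQ'=G(K_W+Q)+2\chi(G)\ \geq\ 2\chi(G).
\]
By integrality, $-K_WQ'\geq\chi(G)$. So the non-zero effective $\mathbb{Q}$-divisor $w=Q'+\frac12G$ satisfies
\[
w^2=Q'Q+\tfrac14G^2\ \geq\ -K_WQ'+\tfrac14G^2\ \geq\ 0 .
\]
If $DQ=0$, this contradicts the index theorem.

If $DQ=1$, then $NQ$ is odd for some $N=N_i$, because $D+\sum N_i$ is divisible by $2$. Also $NQ\geq0$: this is clear unless $N$ is a component of $Q$, and in that case $NQ=N(K_W+Q)\geq0$. So $Nw=NQ\geq1$. The class $v=w+\frac12N$ then has $Dv=1$ and $v^2\geq\frac12$. Since $D^2=4$, this again contradicts the index theorem.
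\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{B}]
By Proposition \ref{cmp} we may assume that $W$ is rational. The net $|D|$ defines a map of degree $\delta=d/2\leq4$. Suppose that $\delta\leq2$.

Write $|D|=|h|+Q$, where $Q$ is the fixed part. Let $\mu\colon T\to W$ resolve the base points of $|h|$, and let $f\colon T\to\PP^2$ be the resulting morphism. Proposition \ref{pencil} shows that $DQ\leq1$, and that $D\Phi_o\leq1$ for every $o$.

Apply Lemma \ref{cycle} to $f$. Since $DA_i\leq1$, Lemma \ref{rat} gives
\[
h^1(\OO_{A_i})=h^0(K_T+A_i)\leq h^0(K_W+\mu_*A_i)=0 .
\]
So $\chi(A_i)\geq1$ for all $i$. By \eqref{chi} we get $t=0$, that is, $R^1f_*\OO_T=0$.

Let $\gamma$ be the genus of the inverse image of a general line. If $\delta=1$, then $\gamma=0$. If $\delta=2$, then $f_*\OO_T=\OO\oplus\OO(-\gamma-1)$ has $h^2=p_g(T)=0$, so $\gamma\leq1$. In both cases $\gamma\leq\delta-1$, and therefore
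\[
h^2\geq\delta,\qquad K_Wh\leq2\gamma-2-\delta\leq\delta-4 .
\]
As $K_Wh<0=K_WD$, we have $Q\neq0$, so $\chi(Q)\geq1$ by Lemma \ref{rat}. On the other hand, $Q\equiv D-h$ and $Dh\leq4$ give
\[
2\chi(Q)=-4+2Dh-h^2+K_Wh\leq4-\delta+(\delta-4)=0 .
\]
This contradiction shows that $d=6$ or $8$.

Finally, let $d=4$. If the monodromy group were imprimitive, $\mathbb{C}(S)$ would be a quadratic extension of a field containing $\mathbb{C}(\PP^2)$, and $\phi$ would be composed with an involution. The primitive subgroups of $S_4$ are $A_4$ and $S_4$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{main}

Since $S$ is not rational, $d\neq1$. By Theorem \ref{B}, $d\neq2$. It remains to exclude $d=3$.

\begin{Notation}\label{nota}
Assume that $d=3$. Write $|2K|=|M|+Z$, where $Z$ is the fixed part. Let $\pi\colon T\to S$ be the minimal sequence of blow-ups resolving the base points of $|M|$. Let $E_1,\dots,E_n$ be the total exceptional divisors and $m_1,\dots,m_n\geq1$ the multiplicities. Then
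\[
H=2K-Z-\sum m_jE_j,\qquad K_T=K+\sum E_j,\qquad H^2=3,
\]
and $|H|$ defines $f\colon T\to\PP^2$. Take $\Delta=A_1+\dots+A_t$ as in Lemma \ref{cycle}, and $g$, $Y$, $V$ as in Lemma \ref{triple}. Put
\[
k_i=-A_i^2\geq1,\qquad \nu=6+K_T^2-\tfrac12(g-4)(g-7).
\]
\end{Notation}

By Proposition \ref{pencil}, $KM$ is $3$ or $4$. If $KM=3$, then $M^2$ is odd and at most $4$, so $M^2=3$ and $n=0$. If $KM=4$, then $KZ=0$ and $\sum m_j^2=5+Z^2$, where $Z^2$ is even and is negative unless $Z=0$. Since $2g-2=3+KM+\sum m_j$, we obtain five cases:
\[
\begin{array}{c|l|c|r|c|c}
 & \text{fixed part} & (m_j) & K_T^2 & g & \nu\\ \hline
\mathrm{I} & KZ=1 & \text{none} & 2 & 4 & 8\\
\mathrm{II} & KZ=0,\ Z^2=-4 & (1) & 1 & 5 & 8\\
\mathrm{III} & Z=0 & (2,1) & 0 & 6 & 7\\
\mathrm{IV} & Z=0 & (1,1,1,1,1) & -3 & 7 & 3\\
\mathrm{V} & KZ=0,\ Z^2=-2 & (1,1,1) & -1 & 6 & 6
\end{array}
\]

\begin{Lemma}\label{ell}
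With the notation above:
\begin{enumerate}
\item[i)] $KA_i=1$, $K_TA_i=k_i$, $(\pi_*A_i)^2=-1$, and $A_iE_j\in\{0,1\}$ for all $j$;
\item[ii)] if $i<j$, then $A_i$ has degree $0$ on every component of $A_j$;
\item[iii)] $\omega_\Delta\cong\OO_\Delta$ and $p\leq t$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Proposition \ref{pencil}, $K\Phi_o\leq1$ for every $o$, so $KA_i\leq1$. Put $C=\pi_*A_i$ and $\mu_j=A_iE_j$. Then $A_i=\pi^*C-\sum\mu_jE_j$ and
\[
\chi(A_i)=\chi(C)+\tfrac12\sum\mu_j(\mu_j-1).
\]
If $C=0$, then some $\mu_j$ is negative, so $\chi(A_i)\geq1$. If $C\neq0$ and $KC=0$, then $\chi(C)\geq1$. If $KC=1$, then $C^2\leq-1$ by the index theorem and parity, so $\chi(C)\geq0$. Thus $\chi(A_i)\geq0$, and equality implies i).

By \eqref{chi}, the numbers $\chi(A_i)$, $A_iA_j$ for $i\neq j$, and $\chi(\Delta)$ all vanish. This proves i) and ii). It also shows that $\omega_\Delta$ has degree $0$ on every component, so the section of Lemma \ref{cycle} i) trivializes it. Hence $h^0(\OO_\Delta)=p$. The sheaf $\OO_\Delta$ has a filtration with quotients $\OO_{A_i}(-A_1-\dots-A_{i-1})$. Each has $h^0\leq1$, by ii) and Lemma \ref{cycle} iii). So $p\leq t$.
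\end{proof}

\begin{Lemma}\label{ineq}
We have
\[
\nu\ \leq\ 3p-\sum k_i\ \leq\ \sum(3-k_i)\ \leq\ \frac{20}{3}.
\]
\end{Lemma}

\begin{proof}
Let $L=\OO_T(2K_T+2\Delta)$. Since $K_T\Delta=-\Delta^2=\sum k_i$, Riemann--Roch gives $\chi(L)=1+K_T^2+\sum k_i$. The restriction of $L$ to $\Delta$ is trivial, so $R^1\rho_*L$ has length at least $h^1(\OO_\Delta)=p$. Moreover $\rho_*L$ is a subsheaf of finite colength in $\OO_Y(2K_Y)$. Hence
\[
\chi(\OO_Y(2K_Y))\geq\chi(\rho_*L)\geq1+K_T^2+\sum k_i+p .
\]
Together with Lemma \ref{triple} iii), this is the first inequality. The second one is $p\leq t$.

The class $u=K+\sum A_i/k_i$ has $u^2=2+\sum1/k_i$ and $uH=KM\leq4$. By the index theorem, $\sum1/k_i\leq\frac{16}{3}-2=\frac{10}{3}$. Since $3-k\leq2/k$ for every positive integer $k$, the last inequality follows.
\end{proof}

The next proposition is proved in Section \ref{last}.

\begin{Proposition}\label{V}
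Case $\mathrm{V}$ does not occur.
\end{Proposition}

\begin{proof}[\bf Proof of Theorem \ref{A}]
Lemma \ref{ineq} excludes cases I, II and III, where $\nu\geq7$. In cases IV and V all $m_j$ equal $1$, so $K_T\equiv3K-H-Z$ and
\begin{equation}\label{z}
3-k_i=ZA_i .
\end{equation}
In case IV we have $Z=0$, so Lemma \ref{ineq} gives $3=\nu\leq0$, which is absurd. Case V is excluded by Proposition \ref{V}. Hence $d\neq3$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C}]
The moving part $M$ has $M^2=d+\sum m_j^2\geq4$. If $KM\leq3$, the index theorem and parity give $M^2\leq3$. So $KZ=0$, and $-Z^2+\sum m_j^2=8-d\leq4$.
\end{proof}

\section{Proof of Proposition \ref{V}}\label{last}

We keep Notation \ref{nota} and assume that we are in case V. Thus $KZ=0$, $Z^2=-2$, $KH=4$ and $ZH=2$.

\medskip
Step 1: \emph{We have $t=p=6$ and $K+Z+\Delta\sim2H$, and $ZA_i=1$, $k_i=2$ for all $i$.}

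The divisor $\pi_*A_i+Z$ on $S$ has canonical degree $1$ and self-intersection $2ZA_i-3$. So $ZA_i\leq1$ by the index theorem. By Lemma \ref{ineq} and \eqref{z}, $\sum ZA_i\geq6$. Hence at least six of the $A_i$ have $ZA_i=1$, and so $k_i=2$. Let $A$ be the sum of six of them, and put $v=K+Z+A$. Then $v^2=12$ and $vH=6$. Since $H^2=3$, the index theorem gives $v\sim2H$.

Any further $A_i$ would satisfy $0=vA_i=1+ZA_i$, which is incompatible with $\sum ZA_i\geq6$. So $t=6$ and $\Delta=A$. Lemma \ref{ineq} now gives $3p-12\geq6$, and therefore $p=6$.

\medskip
Step 2: \emph{$V\cong\OO(1)^{\oplus2}$.}

Since $R^1\rho_*\omega_T=0$, the sheaf $\rho_*\omega_T$ has colength $h^0(\omega_\Delta)=p$ in $\rho_*\OO_T(K_T+\Delta)$. It also has colength $p$ in $\omega_Y$. So $\rho_*\OO_T(K_T+\Delta)=\omega_Y$, and
\begin{equation}\label{sec}
H^0(V(j))=H^0(K_T+\Delta+jH)\qquad\text{for }j\leq2 .
\end{equation}
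By Step 1, $K_T+\Delta-2H\sim\sum E_j-Z$. This class is not effective, because its push-forward to $S$ is $-Z$. Hence $H^0(V(-2))=0$.

From $c_1(V)=2$ and $\chi(V)=6$ we find that $V(-1)$ has $c_1=c_2=0$ and $\chi=2$. By duality $h^2(V(-1))=h^0(V(-4))=0$, so $V(-1)$ has a non-zero section. This section does not vanish on a curve, since $H^0(V(-2))=0$. As $c_2=0$, it vanishes nowhere. So $V(-1)$ is an extension of $\OO$ by $\OO$, and is trivial.

\medskip
Step 3: \emph{For $F=K_T+\Delta-H$, the system $|F|$ is a base point free pencil with connected fibres.}

By \eqref{sec}, $h^0(F)=2$. By Step 1, $F\sim2(K-Z)$, so $F^2=0$ and $KF=K_TF=4$. By Lemma \ref{triple} ii), the pair $(|F|,f)$ embeds $f^{-1}(U)$ in $\PP^1\times\PP^2$. In particular $F\Gamma\geq0$ for every irreducible curve $\Gamma$ not contracted by $f$.

If $\Gamma$ is contracted, then $F\Gamma=(K_T+\Delta)\Gamma$. This is $0$ when $\Gamma\leq\Delta$. Otherwise it is non-negative, because $\Gamma^2<0$ and $\Gamma$ is not a $(-1)$-curve: every $(-1)$-curve of $T$ is some $E_j$, and $HE_j=1$. So $F$ is nef.

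The moving part $P$ of $|F|$ therefore has $FP=0$, and $P\sim cF$ with $0<c\leq1$. Then $P^2=0$, so $K_TP=4c$ is even. If $c=\frac12$, then $P$ gives a pencil of genus $2$ on $S$. In that case $\phi$ is composed with an involution, contrary to $d=3$. So $c=1$, and $|F|$ is base point free. Its fibres are connected because $h^0(F)=2$ and $q(T)=0$.

\medskip
Step 4: \emph{The divisors $4E_1,4E_2,4E_3$ are contained in three distinct fibres of $|F|$.}

By Step 1 we have $A_i\sum E_j=A_i(2K-Z-H)=1$ and $\Delta E_j=2$. By Lemma \ref{ell} i), we can therefore arrange the six $A_i$ in three pairs $A_j',A_j''$ with $A_j'E_j=A_j''E_j=1$. Put
\[
F_j=A_j'+A_j''+2E_j .
\]
Then $FF_j=F_j^2=0$ and $K_TF_j=2$. By Zariski's lemma, each connected component of $F_j$ is a rational multiple of a fibre, so it has positive even canonical degree. Hence $F_j$ is connected and $2F_j$ is a fibre.

Suppose that two of these fibres coincide, say $F_1=F_2$. Then $F_1+F_2\in|F|$. By Lemma \ref{cycle} iii) and Lemma \ref{ell} ii), $h^0(\OO_{A_3'+A_3''}(H))\leq2$. So some $H_0\in|H|$ contains $A_3'+A_3''$. The divisor $F_1+F_2+H_0\in|K_T+\Delta|$ then contains $\Delta$, contrary to $p_g(T)=0$.

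\medskip
Step 5: \emph{Conclusion.}

There is a section $q$ of $2K_T-H$ with divisor $Z+3\sum E_j$. By Lemma \ref{triple} iii) and Step 2, it belongs to
\[
H^0(S^2V(-1))=S^2H^0(F)\otimes H^0(\OO_{\PP^2}(1)).
\]
So on $f^{-1}(U)$ it is the restriction of a non-zero form $q(s,x)$ of bidegree $(2,1)$ on $\PP^1\times\PP^2$.

Let $e_j$ be the component of $E_j$ with $He_j=1$. Its image in $\PP^1\times\PP^2$ is $\{s_j\}\times\ell_j$, where $\ell_j$ is a line and $s_j$ corresponds to the fibre $2F_j$. A local parameter of $\PP^1$ at $s_j$ vanishes along $e_j$ to order at least $4$. Since $T$ is embedded at the general point of $e_j$, the equation of $\ell_j$ must vanish along $e_j$ to order exactly $1$. So every non-zero linear form in $x$ vanishes along $e_j$ to order at most $1$.

But $q$ vanishes along $e_j$ to order at least $3$, and hence so does the linear form $q(s_j,x)$. Therefore $q(s_j,x)=0$ for $j=1,2,3$. The points $s_j$ are distinct by Step 4, and $q$ has degree $2$ in $s$, so $q=0$. This contradiction proves Proposition \ref{V}. \qed

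\begin{thebibliography}{MP4}
\bibitem[BCP]{BCP} I. Bauer, F. Catanese, R. Pignatelli, Surfaces of general type with geometric genus zero: a survey, arXiv:1004.2583.
\bibitem[CMP]{CMP} A. Calabri, M. Mendes Lopes, R. Pardini, Involutions on numerical Campedelli surfaces, Tohoku Math. J. 60 (2008), 1--22 (math/0511391).
\bibitem[CE]{CE} G. Casnati, T. Ekedahl, Covers of algebraic varieties I, J. Algebraic Geom. 5 (1996), 439--460.
\bibitem[FPV]{FPV} D. Faenzi, F. Polizzi, J. Vall\`es, Triple planes with $p_g=q=0$, arXiv:1605.02102.
\bibitem[Ko]{Ko} K. Konno, Chain-connected component decomposition of curves on surfaces, J. Math. Soc. Japan 62 (2010), 467--486.
\bibitem[MP1]{MP1} M. Mendes Lopes, R. Pardini, A connected component of the moduli space of surfaces with $p_g=0$, Topology 40 (2001), 977--991.
\bibitem[MP2]{MP2} M. Mendes Lopes, R. Pardini, A survey on the bicanonical map of surfaces with $p_g=0$ and $K^2\geq2$, math/0202187.
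\bibitem[MP3]{MP3} M. Mendes Lopes, R. Pardini, The degree of the bicanonical map of a surface with $p_g=0$, Proc. Amer. Math. Soc. 135 (2007), 1279--1282.
\bibitem[MP4]{MP4} M. Mendes Lopes, R. Pardini, Numerical Campedelli surfaces with fundamental group of order 9, J. Eur. Math. Soc. 10 (2008), 457--476 (math/0602633).
\bibitem[Mi]{Mi} R. Miranda, Triple covers in algebraic geometry, Amer. J. Math. 107 (1985), 1123--1158.
\bibitem[R]{R} M. Reid, Chapters on algebraic surfaces, in Complex algebraic geometry, IAS/Park City Math. Ser. 3, Amer. Math. Soc. (1997).
\bibitem[X]{X} G. Xiao, Finitude de l'application bicanonique des surfaces de type g\'en\'eral, Bull. Soc. Math. France 113 (1985), 23--51.
\bibitem[Z]{Z} L. Zhang, Surfaces with $p_g=0$, $K^2=5$ and bicanonical maps of degree 4, arXiv preprint (2010).
\end{thebibliography}
\end{document}
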